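# A first-moment proof that recurrence times estimate entropy production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristadoro, Degli Esposti, Jakšić and Raquépas proved that the entropy production of a ψ-mixing source can be recovered from one sample, by comparing the recurrence time of a prefix with that of its reversal. We give a proof of less than a page. Its core is a two-line bound on the mean hitting time of a word. It needs neither the Ornstein–Weiss theorem nor any theorem on waiting times, and it gives a logarithmic error term. We then show that ergodicity and an upper bound on correlations already suffice, and we give short proofs of the generalizations in the original paper.

## 1. Introduction

### Setting and theorem

Let $\mathcal A$ be a finite alphabet, $\sigma$ the shift on $\mathcal A^{\mathbb N}$, and $P$ a shift-invariant probability measure with expectation $E$. Write $x_i^j=x_i\cdots x_j$. For $a\in\mathcal A^n$, put $[a]=\{x:x_1^n=a\}$ and $P[a]=P([a])$. Let $\mathcal F_k$ be the family of events determined by the first $k$ letters.

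Fix an involution $\theta$ of $\mathcal A$. The reversal of a word is $\hat a=\theta(a_n)\cdots\theta(a_1)$, and the reversed measure is given by $\hat P[a]=P[\hat a]$. Cross entropy and entropy production are

$$H(P|Q)=\lim_{n\to\infty}-\frac1n\sum_{a\in\mathcal A^n}P[a]\log Q[a]\in[0,\infty],\qquad \operatorname{ep}(P)=H(P|\hat P)-H(P|P).$$

The hitting time of $b\in\mathcal A^n$ is $T_b(x)=\inf\{k\ge1:x_k^{k+n-1}=b\}$, with $\inf\emptyset=\infty$. The two recurrence times are

$$R_n(x)=T_a(\sigma^nx),\qquad \hat R_n(x)=T_{\hat a}(\sigma^nx),\qquad\text{where } a=x_1^n .$$

Let $\psi^*(\ell)$ and $\psi'(\ell)$ be the supremum and infimum of

$$\frac{P([a]\cap\sigma^{-|a|-\ell}[b])}{P[a]\,P[b]}$$

over all words $a,b$ of positive probability. The measure $P$ is *ψ-mixing* if both tend to $1$ as $\ell\to\infty$. Such a measure is mixing, hence ergodic.

**Theorem 1** ([1, Theorem 3.4]). *If $P$ is ψ-mixing and $\psi^*(0)<\infty$, then $\operatorname{ep}(P)$ exists in $[0,\infty]$, and*

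$$\frac1n\log\frac{\hat R_n}{R_n}\longrightarrow\operatorname{ep}(P)\qquad P\text{-almost surely.}$$

No absolute continuity between the marginals of $P$ and $\hat P$ is assumed.

### Previous proofs

Chazottes and Redig [3] introduced the estimator. They proved its consistency, with a logarithmic error term, for Gibbs measures with summable variations. Their proof rests on the sharp exponential approximations of hitting and return times in [5, 6].

The simplest proof of Theorem 1 that I know of is the original one [1]. Besides the Borel–Cantelli lemma and Kingman's theorem, it uses:

1. the Ornstein–Weiss theorem [7], to treat $R_n$;
2. a union bound over connecting words, for the lower tail of $\hat R_n$;
3. a truncation and reversal argument, which converts the upper tail of $\hat R_n$ into a waiting-time problem for two independent sequences with law $P\times\hat P$;
4. Kontoyiannis' estimate for that problem [4], proved by cutting time into blocks and bounding a product of conditional probabilities [1, Remark 8.4];
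5. a separate argument for the case where absolute continuity fails [1, Remark 8.2].

The companion paper [2] extends item 4, by the same block method, to measures satisfying lower decoupling inequalities. The later large-deviation results of [8] assume both upper and lower decoupling.

### What is new

**A simpler proof of Theorem 1 (Section 2).** Items 3 and 4 are replaced by one inequality, (1) below, summed over $k$. That inequality holds for every target word, so $R_n$ and $\hat R_n$ are treated together and item 1 disappears. Item 2 becomes one line, and item 5 becomes the remark that words of probability zero do not occur. The proof also gives a logarithmic error term of Chazottes–Redig type for all the measures in Theorem 1.

I keep the outer scheme of [4, 1]: compare times with inverse probabilities using Borel–Cantelli, then apply Kingman's theorem. Inequality (1) adapts to dependent sequences the classical device of appending a pattern to a string that avoids it [9, 10]. Bounds on mean hitting times under ψ-mixing were already available through the exponential approximation [5]. The point here is that a crude bound is immediate and is all the theorem needs.

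**A stronger theorem (Section 4).** To my knowledge the following is new.

**Theorem 2.** *The conclusion of Theorem 1 holds whenever $P$ is ergodic and $\psi^*(\ell)<\infty$ for some $\ell\ge0$.*

Allowing $\ell>0$ is anticipated in [1, Remark 8.3]. What is new is that no mixing, lower decoupling or waiting-time estimate is assumed.

Section 2 is a complete proof of Theorem 1, and the later sections are supplements. Section 3 derives the needed case of Kingman's theorem from Birkhoff's theorem. Section 5 treats the generalizations in [1, Section 6].

## 2. Proof of Theorem 1

We quote one theorem, which [1] also uses.

**Kingman's theorem** (see [11, Theorem 10.1]). *Let $P$ be ergodic. Let $f_n$ be measurable functions with values in $[-\infty,\infty)$, such that $f_1^+$ is integrable and $f_{n+m}\le f_n+f_m\circ\sigma^n$. Then $\lim_n Ef_n/n$ exists in $[-\infty,\infty)$, and $f_n/n$ converges to it almost surely.*

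Put $C=\psi^*(0)$, and fix $\ell$ with $c=\psi'(\ell)>0$. For $A\in\mathcal F_k$ and every Borel set $B$,

$$P(A\cap\sigma^{-k}B)\le C\,P(A)P(B),\tag{U}$$

$$P(A\cap\sigma^{-k-\ell}B)\ge c\,P(A)P(B).\tag{L}$$

These hold for cylinders by definition, and extend by additivity and the monotone class theorem.

**Step 1: a fixed word.** Let $b\in\mathcal A^n$ and $p=P[b]>0$. The event $\{T_b>k\}$ lies in $\mathcal F_{k+n-1}$. If it occurs and a copy of $b$ starts at position $k+n+\ell$, then $k<T_b\le k+n+\ell$. So (L) gives

$$c\,p\,P(T_b>k)\le P(k<T_b\le k+n+\ell).\tag{1}$$

Sum over $k\ge0$. Each $x$ belongs to at most $n+\ell$ of the events on the right, so

$$c\,p\,E\,T_b\le n+\ell .\tag{2}$$

Also $P(T_b\le t)\le tp$, by stationarity and the union bound. Together with (2) and Markov's inequality, this shows that the event

$$B_b=\big\{T_b\notin[\,n^{-2}/p,\ n^3/p\,]\big\}$$

satisfies

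$$P(B_b)\le\frac1{n^2}+\frac{n+\ell}{c\,n^3}\le\frac D{n^2},\qquad D=1+\frac{1+\ell}{c}.\tag{3}$$

If $p=0$, read $1/p=\infty$. Then $B_b=\{T_b<\infty\}$ is a null set, and (3) still holds.

**Step 2: the random word.** Let $w(a)=a$ for all words $a$, or $w(a)=\hat a$ for all words $a$. By (U) and (3),

$$P\big\{x:\sigma^nx\in B_{w(x_1^n)}\big\}=\sum_{a\in\mathcal A^n}P\big([a]\cap\sigma^{-n}B_{w(a)}\big)\le\frac{CD}{n^2}.$$

By Borel–Cantelli, almost surely, for all large $n$,

$$\frac{n^{-2}}{P[x_1^n]}\le R_n(x)\le\frac{n^3}{P[x_1^n]},\qquad\frac{n^{-2}}{\hat P[x_1^n]}\le\hat R_n(x)\le\frac{n^3}{\hat P[x_1^n]}.\tag{4}$$

**Step 3: the limit.** Let $Q$ be $P$ or $\hat P$. By (U) and the identity $\widehat{ab}=\hat b\hat a$, we have $Q[ab]\le C\,Q[a]Q[b]$. Hence $f_n(x)=\log(C\,Q[x_1^n])$ is subadditive and at most $\log C$. By Kingman's theorem, $H(P|Q)$ exists and

$$-\tfrac1n\log Q[x_1^n]\to H(P|Q)\qquad P\text{-almost surely.}$$

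By (4), $\frac1n\log\hat R_n\to H(P|\hat P)$ and $\frac1n\log R_n\to H(P|P)$. The second limit is at most $\log|\mathcal A|$, so we may subtract it from the first. ∎

**The error term.** By (4), almost surely, for all large $n$ with $\hat P[x_1^n]>0$,

$$\left|\log\frac{\hat R_n(x)}{R_n(x)}-\log\frac{P[x_1^n]}{\hat P[x_1^n]}\right|\le5\log n .$$

## 3. The likelihood limit from Birkhoff's theorem

Sections 4 and 5 need a version of Step 3 with gaps. The following lemma is known: it follows from Raquépas' gapped subadditive theorem [12]. We prove it directly by the covering argument of Katznelson–Weiss and Steele [13, 14]. With $\tau_n=0$, it can also replace Kingman's theorem in Section 2.

**Lemma 3.** *Let $P$ be ergodic and $Q$ invariant. Suppose that there are reals $c_n\ge0$ and integers $\tau_n\ge0$, both $o(n)$, such that*

$$Q([a]\cap\sigma^{-n-\tau_n}[b])\le e^{c_n}Q[a]\,Q[b]\tag{5}$$

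*for all $n$, all $a\in\mathcal A^n$ and all words $b$. Then $H(P|Q)$ exists, and $-\frac1n\log Q[x_1^n]\to H(P|Q)$ for $P$-almost every $x$.*

*Proof.* Put $g_n(x)=-\log Q[x_1^n]\in[0,\infty]$, $g_0=0$ and $r_n=n+\tau_n$. Invariance of $Q$ and (5) give, for $m\ge0$,

$$g_{1+m}\ge g_m\circ\sigma,\qquad g_{r_n+m}\ge g_n-c_n+g_m\circ\sigma^{r_n}.\tag{6}$$

The function $h=\limsup g_n/n$ therefore satisfies $h\ge h\circ\sigma$. By ergodicity it is almost surely a constant.

If $h=0$, then $g_n/n\to h$. Otherwise fix $0<\alpha<h$ and set

$$G_N=\{g_n-c_n\ge\alpha r_n\text{ for some }1\le n\le N\},\qquad r=\max_{n\le N}r_n .$$

Then $P(G_N)\to1$. We claim that, for all $x$ and $m$,

$$g_m(x)\ge\alpha\Big(\sum_{j=0}^{m-1}\mathbf 1_{G_N}(\sigma^jx)-r\Big).$$

This is trivial for $m\le r$. For larger $m$ it follows by induction. Use the first inequality of (6) if $x\notin G_N$, and the second, with an $n$ witnessing $x\in G_N$, otherwise. Birkhoff's theorem now gives $\liminf g_m/m\ge\alpha P(G_N)$. Letting $N\to\infty$ and $\alpha\uparrow h$ shows that $g_m/m\to h$ almost surely.

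It remains to identify $h$. Fatou's lemma gives $\liminf Eg_n/n\ge h$. Conversely, for $M>0$, iterating (6) gives

$$g_{kr_n}\ge\sum_{j=0}^{k-1}\big(\min(g_n,M)-c_n\big)\circ\sigma^{jr_n}.$$

Divide by $k$, let $k\to\infty$ using Birkhoff's theorem for $\sigma^{r_n}$, and take expectations. This yields $r_nh\ge E\min(g_n,M)-c_n$. Letting $M\to\infty$ and then $n\to\infty$ gives $\limsup Eg_n/n\le h$. Thus $h=H(P|Q)$. ∎

## 4. Proof of Theorem 2

Let $P$ be ergodic and $C=\psi^*(\ell)<\infty$, so that

$$P(A\cap\sigma^{-k-\ell}B)\le C\,P(A)P(B)\qquad(A\in\mathcal F_k,\ B\text{ Borel}).\tag{7}$$

Apart from ergodicity, the lower bound (L) served only to prove (2). We recover a bound of that form from (7), starting with the observation that (7) makes ergodicity uniform. This is in the spirit of the zero–one laws of Bradley [15] and Berbee [16], which we do not use.

**Lemma 4.** *For each $\varepsilon>0$ there is an $N$ such that, for all $k$, all $A\in\mathcal F_k$ and all Borel sets $B$,*

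$$\frac1N\sum_{i=0}^{N-1}P(A\cap\sigma^{-k-\ell-i}B)\le P(A)P(B)+\varepsilon .$$

*Proof.* Pass to the stationary extension on $\mathcal A^{\mathbb Z}$, which is ergodic. Let $x^-=(x_j)_{j\le-\ell}$, with law $\mu$, and let $x^+=(x_j)_{j\ge1}$. By (7), the joint law of $(x^-,x^+)$ is at most $C$ times the product of its marginals. It therefore has a density $f\le C$ with respect to that product.

Put $f_u(x)=f(u,x^+)$. Then $Ef_u=1$ for $\mu$-almost every $u$. Translating time by $k+\ell$ turns $A$ into an event $\{x^-\in A'\}$ with $\mu(A')=P(A)$. Hence

$$P(A\cap\sigma^{-k-\ell-i}B)=\int_{A'}E\big[f_u\,(\mathbf 1_B\circ\sigma^i)\big]\,d\mu(u)=\int_{A'}E\big[(f_u\circ\sigma^{-i})\,\mathbf 1_B\big]\,d\mu(u).$$

The average over $0\le i<N$ thus differs from $P(A)P(B)$ by at most

$$\int E\,\Big|\frac1N\sum_{i=0}^{N-1}f_u\circ\sigma^{-i}-1\Big|\,d\mu(u).$$

This quantity does not depend on $k$, $A$ or $B$. It tends to $0$ by Birkhoff's theorem and bounded convergence. ∎

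**Proposition 5.** *There is a constant $M$ such that $P[b]\,E\,T_b\le Mn$ for all $n$ and all $b\in\mathcal A^n$ with $P[b]>0$.*

*Proof.* Put $\rho=C/(1+C)$ and $\varepsilon=1/(4C(1+C))$. Take $N$ from Lemma 4, and an integer $J$ with $\rho^J\le1/(4C)$. None of these depends on $b$. Write

$$p=P[b],\quad S(s)=P(T_b>s),\quad m=\lceil1/p\rceil,\quad t=m(n+\ell),\quad\Lambda=t+n+\ell+N.$$

Let $Z=\sum_{j=0}^{m-1}\mathbf 1_{[b]}\circ\sigma^{j(n+\ell)}$. Then $EZ=mp\ge1$, and (7) gives

$$EZ^2\le mp+C(mp)^2\le(1+C)(EZ)^2.$$

By Cauchy–Schwarz, $P(Z>0)\ge1/(1+C)$. Since $Z>0$ implies $T_b\le t$, we get $S(t)\le\rho$.

For integers $s\ge0$ and $0\le i<N$, we have $\{T_b>s\}\in\mathcal F_{s+n}$ and

$$\{T_b>s+\Lambda\}\subset\{T_b>s\}\cap\sigma^{-(s+n+\ell+i)}\{T_b>t\}.$$

Averaging over $i$ and applying Lemma 4 gives $S(s+\Lambda)\le\rho S(s)+\varepsilon$. Therefore

$$S(J\Lambda)\le\rho^J+\frac{\varepsilon}{1-\rho}\le\frac1{2C}.$$

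Similarly,

$$\{T_b>s+(J+1)\Lambda\}\subset\{T_b>s\}\cap\sigma^{-(s+n+\ell)}\{T_b>J\Lambda\},$$

so (7) gives $S(s+(J+1)\Lambda)\le S(s)/2$. Hence $E\,T_b=\sum_{s\ge0}S(s)\le2(J+1)\Lambda$. Finally, $pm\le2$ gives $p\Lambda\le3(n+\ell)+N$. ∎

*Proof of Theorem 2.* Proposition 5 gives $P(B_b)\le D/n^2$ as in Step 1, now with $D=1+M$. In Step 2, for $n>\ell$, forget the last $\ell$ letters of $a$ and apply (7):

$$\sum_{a\in\mathcal A^n}P\big([a]\cap\sigma^{-n}B_{w(a)}\big)\le\frac{CD}{n^2}\sum_{a\in\mathcal A^n}P[a_1^{n-\ell}]=\frac{CD\,|\mathcal A|^\ell}{n^2}.$$

So (4) holds. Reversal does not change $\psi^*(\ell)$, so both $P$ and $\hat P$ satisfy (5) with $\tau_n=\ell$ and $c_n=\log C$. Lemma 3 completes Step 3. ∎

Ergodicity cannot be dropped. Take $P=\frac12(\delta_{000\cdots}+\delta_{111\cdots})$ and let $\theta$ exchange $0$ and $1$. Then $\psi^*(0)=2$ and $\operatorname{ep}(P)=0$, but $R_n=1$ and $\hat R_n=\infty$.

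## 5. The decoupled versions

Section 6 of [1] contains variants of Theorem 1 in which a waiting-time estimate is taken as a hypothesis. Step 2 proves these too. Write $q_n(x)=\hat P[x_1^n]$.

**Theorem 6** ([1, Theorem 6.2]). *Let $P$ be invariant. Suppose that for every large integer $K$ there are $o(n)$ sequences $c_n,\tau_n$ of nonnegative integers with the following properties.*

*(i) For all $n$, all $a\in\mathcal A^n$ and all $B\in\bigcup_m\mathcal F_m$,*

$$P([a]\cap\sigma^{-n-\tau_n}B)\le e^{c_n}P[a]\,P(B)+e^{-Kn}.$$

*(ii) For every $\varepsilon>0$,*

$$\sum_ne^{c_n}\sum_{a\in\mathcal A^n:\ \hat P[a]\ge e^{-Kn}}P[a]\;\hat P\big(\hat P[a]\,T_a>e^{\varepsilon n}\big)<\infty .$$

*If $h=\lim-\frac1n\log q_n$ exists almost surely in $[0,\infty]$, then $\frac1n\log\hat R_n\to h$ almost surely.*

*Proof.* Almost surely, $q_n=0$ implies $\hat R_n=\infty$, so we need only consider prefixes with $q_n>0$. Fix $\varepsilon>0$ and a large $K>2\log|\mathcal A|$.

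For the lower bound, choose $0<\delta<1/2$ with $\delta\log|\mathcal A|<\varepsilon$, and put $m=\lceil(1-\delta)n\rceil$. For large $n$ we have $m+\tau_m\le n$. The event $\{P[\hat a]\,T_{\hat a}<e^{-\varepsilon n}\}$ has probability at most $e^{-\varepsilon n}$. Apply (i) to the word $a_1^m$ and to the preimage of this event under $\sigma^{n-m-\tau_m}$. Summing over $a$ gives

$$P\big(q_n>0,\ \hat R_n<e^{-\varepsilon n}/q_n\big)\le|\mathcal A|^{\delta n}e^{c_m-\varepsilon n}+|\mathcal A|^ne^{-Kn/2},$$

which is summable.

For the upper bound, note that $\hat R_n\le\tau_n+T_{\hat a}\circ\sigma^{n+\tau_n}$ on $[a]$. A word avoids $\hat a$ exactly when its reversal avoids $a$, so $P(T_{\hat a}>t)=\hat P(T_a>t)$. By (i), the probability

$$P\big(q_n\ge e^{-Kn},\ \hat R_n>\tau_n+e^{\varepsilon n}/q_n\big)$$

is therefore at most the $n$-th term of (ii) plus $|\mathcal A|^ne^{-Kn}$. This is summable as well.

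By Borel–Cantelli, almost surely $\liminf\frac1n\log\hat R_n\ge h-\varepsilon$, and almost surely on $\{h<K\}$ we have $\limsup\frac1n\log\hat R_n\le h+\varepsilon$. Let $\varepsilon\to0$ and $K\to\infty$. Where $h=\infty$, the lower bound suffices. ∎

**Theorem 6.1 of [1]** assumes that $P$ is ergodic, that $P$ and $\hat P$ satisfy (5), and that (ii) holds with the sum taken over all $a$ with $\hat P[a]>0$. Lemma 3 and Theorem 6 then give $\frac1n\log\hat R_n\to H(P|\hat P)$. For this variant only, we treat the denominator as [1] does, by the Ornstein–Weiss theorem [7]: for ergodic $P$, $\frac1n\log R_n\to H(P|P)$ almost surely. The conclusion of Theorem 1 follows.

**Theorem 6.5 of [1]**, whose proof is deferred to [2], derives (ii) from lower decoupling. Step 1 gives this directly. The hypothesis is that for each large $K$ there are $o(n)$ sequences $c_n',\tau_n'$ such that, for all $a\in\mathcal A^n$ and $B\in\bigcup_m\mathcal F_m$, some $0\le\ell\le\tau_n'$ satisfies

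$$P([a]\cap\sigma^{-n-\ell}B)\ge e^{-c_n'}P[a]\,P(B)-e^{-Kn}.$$

Reversal turns this into a lower bound for $\hat P$ with the word on the right. For $b\in\mathcal A^n$ with $p=\hat P[b]>0$, inequality (1) becomes

$$e^{-c_n'}\,p\,\hat P(T_b>k)\le\hat P(k<T_b\le k+n+\tau_n')+e^{-Kn}.$$

Averaging over the integers $0\le k\le e^{\varepsilon n}/p$ gives

$$\hat P\big(p\,T_b>e^{\varepsilon n}\big)\le e^{c_n'}\big((n+\tau_n')e^{-\varepsilon n}+e^{-Kn}/p\big).$$

The right side is exponentially small in $n$, uniformly over $p\ge e^{-(K-1)n}$. Since $K$ can be taken arbitrarily large, (ii) holds for every $K$ and every $o(n)$ sequence $c_n$. If $c_n'$ and $\tau_n'$ do not depend on $K$, letting $K\to\infty$ removes the last term. Then (ii) holds with the sum over all $a$ with $\hat P[a]>0$.
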